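\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[english]{babel}
\usepackage{fullpage}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[subsection]
\newtheorem{remark}{Remark}[subsection]
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{proposition}{Proposition}[subsection]
\newtheorem{theorem}{Theorem}[subsection]

\newcommand{\RR}{\mathbf{R}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\Arg}{Arg}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\ori}{or}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\Rea}{Re}

\begin{document}

\title{Two-colored noncommutative Gerstenhaber formality\\ without compactifications}
\author{Claude}
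\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Alm's theorem that polyvector fields and Hochschild cochains are quasi-isomorphic as A-infinity algebras with L-infinity actions of the Schouten Lie algebra. The actions and the quasi-isomorphism are Alm's explicit ones. No configuration space is compactified. Once the angles in a weight integral are prescribed, the configurations solve a linear system, and the required quadratic relations all say that an arc has two ends. Kontsevich's formality theorem for affine space is obtained along the way.
\end{abstract}

\maketitle

\section*{\bf{Introduction}}

Kontsevich's Formality Map \cite{Kon03} is a sum over graphs weighted by integrals of angle forms, and its algebraic properties come from quadratic relations among those integrals. Alm \cite{Alm} added points constrained to a horizontal line. His integrals give
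\begin{itemize}
\item Kontsevich's map \(\cU:T_{poly}\to C(\cO,\cO)\), and with it an action \(br\circ\cU\) of polyvector fields by homotopy derivations of the cup product,
\item an exotic action \(\cV\) of polyvector fields by homotopy derivations of the wedge product,
\item and a quasi-isomorphism \(\cZ:T_{poly}\to C(\cO,\cO)\) of \(A_\infty\) algebras with these two actions.
\end{itemize}
The last item is the Main Theorem of \cite{Alm}. In this note we prove all three, for the same maps \(\cU\), \(\cV\) and \(\cZ\).

The proof in \cite{Alm} compactifies four families of configuration spaces. It relies on their corner structure and on smooth extension of the angle forms, organizes Stokes' formula by cooperads of graphs, and interprets the outcome through a Koszul resolution. Willwacher's generalization to all brace operations \cite{W} also works with chains on compactified configuration spaces. We replace this apparatus by one statement of linear algebra, Proposition \ref{quadratic}. Each open configuration space is a set of rays in a vector space, and the hyperbolic angle is a difference of arguments of two \emph{linear} functions. If as many arguments are prescribed as the space has dimensions, there is generically at most one solution, so the integrals converge. If one fewer is prescribed, the solutions form arcs of a circle. Counting the ends of the arcs and averaging over the arguments gives the relations. Apart from standard calculus, the only theorem we quote is that of Hochschild, Kostant and Rosenberg.

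The idea of pairing the two ends of a family of plane graphs with fixed slopes is due to Gaiotto, Moore and Witten, for whom it proves the convolution identity for webs \cite[Section 2.2]{GMW}. Closest to our argument is the work of Budzik, Gaiotto, Kulp, Wu and Yu \cite{BGKWY}. They use linearity of slope constraints to get finiteness and quadratic relations for Feynman integrals of holomorphic field theories, and they point out that the same geometry underlies Kontsevich's relations. Earlier, Polyak \cite{Po} expressed weights for linear Poisson structures as signed counts, using compactified spaces. What we add is a form of the argument for arbitrary real-linear maps and inequalities, which covers the half-plane and Alm's flags at once, and the deduction of his theorem from it. Our proof of Lemma \ref{vanishing}(b) is Khovanskii's proof \cite{Kh} of Kontsevich's vanishing lemma, specialized to linear functions. For the consequences of the theorem for the Duflo isomorphism, which we do not revisit, see \cite{Alm,AM,Fe}.

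\subsection*{Conventions and notation}
We work over \(\RR\), with \(A[n]^d=A^{d+n}\) and the Koszul sign rule. For a finite-dimensional vector space \(E\), let \(\ori(E)\) be the line spanned by its two orientations, each the negative of the other, placed in degree \(-\dim E\). A subspace \(L\) gives an identification \(\ori(E)=\ori(L)\otimes\ori(E/L)\). These identifications are associative, and interchanging two direct summands produces the Koszul sign. Standard orientations identify \(\ori(\RR)\otimes A\) with \(A[1]\) and \(\ori(\CC)\otimes A\) with \(A[2]\).

Let \(V\) be a graded vector space of finite dimension in each degree, and put
\[
\cO=\prod_j S^j(V^*),\qquad T=T_{poly}=\prod_j S^j(V^*\oplus V[-1]).
\]
Tensor products of these algebras are completed. We write \(\mult\) for multiplication and \(\varepsilon:T\to\cO\) for the algebra map that kills \(V[-1]\). The pairing of \(V[-1]\) with \(V^*\) extends to a biderivation \(\tau\) of degree \(-1\) on \(T\otimes T\). It differentiates the first factor with respect to the generators \(V[-1]\) and the second with respect to the generators \(V^*\). Its copies \(\tau_{pq}\), acting on factors \(p\neq q\) of a tensor power, have constant coefficients and therefore anticommute. The Schouten bracket is \([\,,\,]_S=\mult\circ(\tau_{12}+\tau_{21})\).

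The completed differential Hochschild complex is
\[
C(\cO,\cO)=\prod_{j,n}S^j(V^*)\otimes(\mathrm{Sym}(V)[-1])^{\otimes n},
\]
where \(\mathrm{Sym}(V)\) is the space of differential operators with constant coefficients. Its differential is \(d_H\) and its cup product is \(\cup\). The Hochschild--Kostant--Rosenberg (HKR) theorem says that the map \((T,0)\to(C(\cO,\cO),d_H)\) given by the symmetrizations \(S^n(V[-1])\to V[-1]^{\otimes n}\) is a quasi-isomorphism. For each \(j\) this is the Koszul computation of the cobar cohomology of \(\mathrm{Sym}(V)\); see \cite{HKR}, and \cite{CF} for the graded case.

Besides Sard's theorem we use two facts about a smooth map \(g:Y\to Y'\) of oriented manifolds of equal dimension, where \(Y'\) has a volume form \(\mathrm{vol}\). First, \(\int|g^*\mathrm{vol}|\) is the integral over \(Y'\) of the number of preimages, and if this is finite then \(\int g^*\mathrm{vol}\) is the integral of their signed number. We call this change of variables. Second, if \(g\) is proper and \(Y'\) is connected, the signed number is the same at all regular values.

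\section{\bf{Angle integrals of linear systems}}

This section contains all the analysis that we need.

\subsection{Linear systems}
\begin{definition}
A \textbf{linear system} is a finite-dimensional real vector space \(E\) with a finite family of nonzero linear forms \(h:E\to\RR\), called \textbf{walls}, and a finite family of nonzero \(\RR\)-linear maps \(\ell_a:E\to\CC\), called \textbf{edges}. Each edge has a \textbf{label} \(\tau_a\) of degree \(-1\) in a graded commutative algebra \(\Lambda\). Put
\[
X(E)=\{v\neq0 \mid h(v)>0\text{ for all walls and }\ell_a(v)\neq0\text{ for all edges}\}.
\]
\end{definition}
A \textbf{flat} is a subspace \(L\neq0,E\) that is the common kernel of some walls and edges. The walls and edges that vanish identically on \(L\) make \(E/L\) a linear system. The remaining ones make \(L\) a linear system.

Call \(v\neq0\) \textbf{degenerate} if \(h(v)\geq0\) for all walls but \(v\notin X(E)\). Vectors of \(X(L)\) are degenerate. Conversely, a degenerate \(v\) lies in \(X(L)\) for exactly one flat, the common kernel of the walls and edges that vanish at \(v\). For \(v\in X(L)\) and \(u\in E\), inspecting each wall and edge shows that
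\begin{equation}\label{near}
v+\delta u\in X(E)\text{ for all small }\delta>0\quad\Longleftrightarrow\quad u+L\in X(E/L).
\end{equation}

\subsection{Weights as averages}
Orient \(E\), and orient its sphere of rays by putting the outward direction first. Order the edges and set \(\omega_a=d\Arg(\ell_a)/2\pi\). For a set \(I\) of edges, \(\omega_I\) and \(\tau_I\) denote the ordered products. Define
\[
w(E,I)=\int_{X(E)/\RR_{>0}}\omega_I,\qquad W(E)=\sum_I w(E,I)\,\tau_I,
\]
where \(w(E,I)=0\) unless \(|I|=\dim E-1\). In particular \(W(0)=0\).

Let \(I\) be any set of edges and let \(\theta\) be a point of the torus \((\RR/2\pi\mathbf{Z})^I\). A \textbf{solution} for \((E,I)\) is a ray of \(X(E)\) on which \(\Arg\ell_a=\theta_a\) for all \(a\in I\). We denote rays by vectors that span them. Solutions lie in the common kernel of the real linear forms
\[
f_a=\Ima(e^{-i\theta_a}\ell_a),\qquad a\in I.
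\]
Call \(\theta\) \textbf{regular} if there is no solution or the \(f_a\) are linearly independent. For regular \(\theta\), a solution \(v\) can exist only if \(|I|\leq\dim E-1\). When equality holds, let \(\sigma(v)=\pm1\) be the sign of the volume form \(v^*\wedge f_I\) on \(E\), where \(v^*\) is any linear form positive on \(v\).

\begin{lemma}\label{average}
Almost every \(\theta\) is regular. If \(|I|=\dim E-1\), then \(w(E,I)\) converges absolutely and is the average over \(\theta\) of the sum of the signs \(\sigma(v)\) of the solutions.
\end{lemma}
\begin{proof}
At a solution \(v\) we have \(d\Arg\ell_a=f_a/|\ell_a(v)|\). So the regular \(\theta\) are the regular values of the map \((\Arg\ell_a)_{a\in I}\) on \(X(E)/\RR_{>0}\), and Sard's theorem applies. If \(|I|=\dim E-1\), then \(\sigma(v)\) is the sign of the Jacobian of this map. For regular \(\theta\) the solutions lie on one line, so there is at most one, or at most two if \(I\) is empty. Now change variables.
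\end{proof}

With \(d=\dim E-1\) we can write \(W(E)=\frac1{d!}\sum(\int\omega_{a_1}\cdots\omega_{a_d})\tau_{a_1}\cdots\tau_{a_d}\), summed over all sequences of \(d\) edges. Hence \(W(E)\) depends only on the oriented set \(X(E)\) and on the \(\Lambda\)-valued form \(\sum_a\omega_a\otimes\tau_a\), which we call the \textbf{propagator}.

\subsection{The quadratic identity}
\begin{proposition}\label{quadratic}
For each flat \(L\), orient \(L\) and \(E/L\) so that the product of their orientations is that of \(E\). Then
\[
\sum_L(-1)^{\dim L}\,W(L)\,W(E/L)=0.
\]
\end{proposition}
\begin{proof}
Fix a set \(I\) of \(\dim E-2\) edges. A flat \(L\) divides it into a set \(I'\) of edges of \(L\) and a set \(I''\) of edges of \(E/L\). Let \(s_L\) be the sign of the shuffle \((I',I'')\). It suffices to prove
\begin{equation}\label{scalar}
\sum_L(-1)^{\dim L}s_L\,w(L,I')\,w(E/L,I'')=0.
\end{equation}
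Take \(\theta\) whose restrictions are regular for \((L,I')\) and \((E/L,I'')\), for each of the finitely many flats. This excludes a null set. A \textbf{broken solution} is a triple \((L,v,u)\) of a flat, a solution for \((L,I')\) and a solution for \((E/L,I'')\). For such a triple, regularity gives \(|I'|\leq\dim L-1\) and \(|I''|\leq\dim E/L-1\). Both are equalities because \(|I|=\dim E-2\). Give the triple the sign \((-1)^{\dim L}s_L\sigma(v)\sigma(u)\). By Lemma \ref{average} and Fubini's theorem, the left side of \eqref{scalar} is the average of the signed number of broken solutions. We show that this number is zero.

We may assume that a broken solution exists. The \(f_a\) with \(a\in I'\) are then independent on \(L\), while those with \(a\in I''\) vanish on \(L\) and are independent on \(E/L\). So all the \(f_a\) are independent, and their common kernel is a plane \(P\). Inside \(P\), the solutions for \((E,I)\) are defined by the conditions
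\[
h>0\ \text{ for all walls},\qquad \Rea(e^{-i\theta_a}\ell_a)>0\ \text{ for }a\in I,\qquad \ell_b\neq0\ \text{ for }b\notin I.
\]
In the circle of rays of \(P\) they therefore fill finitely many disjoint open arcs, or everything. An \textbf{end} of an arc is a ray \(v\) of \(P\) that is not a solution, together with a ray \(u\) of \(P/\RR v\), such that \(v+\delta u\) is a solution for small \(\delta>0\).

We claim that ends and broken solutions are the same thing. At an end, \(h(v)\geq0\) for all walls and \(\ell_a(v)\in\RR_{\geq0}e^{i\theta_a}\) for \(a\in I\). Since \(v\) is not a solution, it is degenerate, and it is a solution for \((L,I')\), where \(L\) is its flat. For \(a\in I''\) we have \(\ell_a(v+\delta u)=\delta\ell_a(u)\), so \(u\) is a solution for \((E/L,I'')\) by \eqref{near}. Conversely, let \((L,v,u)\) be a broken solution. The common kernels of the \(f_a\) on \(L\) and on \(E/L\) are \(\RR v\) and \(\RR u\). Hence \(P\cap L=\RR v\), and the line \(P/\RR v\) maps isomorphically onto \(\RR u\). Lift \(u\) to \(P\). For small \(\delta>0\) the vector \(v+\delta u\) lies in \(X(E)\), by \eqref{near}, and each \(\Rea(e^{-i\theta_a}\ell_a)\) is positive on it. So \((v,u)\) is an end. The two constructions are mutually inverse.

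Finally, choose linear forms \(v^*\) on \(E\) and \(u^*\) on \(E/L\), positive on \(v\) and \(u\). The orientation of \(E\) is given by
\[
\sigma(v)\sigma(u)\;v^*\wedge f_{I'}\wedge u^*\wedge f_{I''}
=-(-1)^{\dim L}s_L\,\sigma(v)\sigma(u)\;v^*\wedge u^*\wedge f_I .
\]
So the sign of a broken solution is, up to a factor common to all of them, the orientation of the basis \((v,u)\) of \(P\). The two ends of an arc give opposite orientations, and they cancel.
\end{proof}

If \(B\) is a graded \(\Lambda\)-module, define \(W_E:\ori(E)\otimes B\to B\) by \(o\otimes b\mapsto W(E)b\), where \(W(E)\) is computed with the orientation \(o\). This map has degree \(1\). The sign in Proposition \ref{quadratic} is now a Koszul sign, and the identity reads
\begin{equation}\label{koszul}
\sum_L W_L\circ(1\otimes W_{E/L})=0.
\end{equation}

\subsection{Systems of weight zero}
\begin{lemma}\label{vanishing}
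We have \(W(E)=0\) in each of the following cases.
\begin{itemize}
\item[(a)] \(E=E_1\oplus E_2\) with both summands nonzero, and every edge vanishes on \(E_1\) or on \(E_2\).
\item[(b)] \(E\) is a complex vector space of dimension \(c\geq2\), there are no walls, and the edges are \(\CC\)-linear.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Every \(\omega_a\) annihilates the Euler vector fields of both summands. These are independent on a dense set, so a product of \(\dim E-1\) of the forms is zero.

(b) Let \(I=\{0,\dots,d\}\) with \(d=2c-2\). Let \(Y\) be the part of the affine hyperplane \(A=\{\ell_0=1\}\) where \(\ell_1,\dots,\ell_d\) are nonzero. Up to null sets, \((\phi,y)\mapsto e^{i\phi}y\) identifies \(\mathbf{S}^1\times Y\) with \(X(E)/\RR_{>0}\). Integrating out \(\phi\) gives absolutely convergent integrals
\[
\pm(2\pi)^d\,w(E,I)=\int_Y\bigwedge_{a=1}^d d\Arg\ell_a=\int_Y\bigwedge_{a=1}^d d\log|\ell_a|.
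\]
The integrands agree because \(d\Arg\ell_a\) is \(d\log|\ell_a|\) composed with multiplication by \(-i\) on the tangent space, a map of real determinant one.

If the affine map \((\ell_1,\dots,\ell_d):A\to\CC^d\) is not injective, the integrand is zero. Otherwise it embeds \(Y\) as a closed subset of \((\CC\setminus0)^d\), so \(\Log=(\log|\ell_a|)_a:Y\to\RR^d\) is proper. Since \(c-1<d\), one of the \(\ell_a\) is an affine function of the others on \(A\). It is bounded where the others have modulus one, so \(\Log\) is not surjective. The signed number of preimages is therefore zero at every regular value, and the integral vanishes by change of variables.
\end{proof}

\section{\bf{Linear models for configurations on flags}}

We now write the operations of \cite{Alm} in terms of linear systems and apply Proposition \ref{quadratic} to them.

\subsection{Four types of systems}
Consider a nonempty finite set of points of three kinds: a set \(K\) of \textbf{free} points, an ordered set \(M\) of \textbf{collinear} points and an ordered set \(N\) of \textbf{boundary} points. Their cardinalities are \(k,m,n\). A free point \(p\) has a coordinate \(z_p\) in \(R_p=\CC\), and any other point has a coordinate \(x_p\) in \(R_p=\RR\). The position of a boundary point is \(z_p=x_p\). The rest of the data depends on the type.
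\[
\begin{array}{c|c|c|c|c}
\text{type}&\text{points}&z_p\text{ for }p\in M&\text{translations }R&\text{height walls}\\ \hline
\lambda&K& &\CC&\text{none}\\
\cV&K,\ M\neq\emptyset&x_p&\RR&\text{none}\\
\cU&K,\ N& &\RR&\Ima z_p\ (p\in K)\\
\cZ&K,\ M\neq\emptyset,\ N&x_p+it&\RR&\Ima z_p\ (p\in K),\ t
\end{array}
\]
Let \(\widetilde E=\bigoplus_pR_p\), with an additional summand \(\RR_t\) for the height \(t\) in type \(\cZ\). Let \(E=\widetilde E/R\) be the quotient by simultaneous translations. The walls of \(E\) are the height walls and the order walls \(x_q-x_p\), for \(p<q\) both in \(M\) or both in \(N\). Each ordered pair \(p\neq q\) gives an edge \(z_q-z_p\) with label \(\tau_{pq}\). In types \(\cU\) and \(\cZ\) it also gives a \textbf{mirror edge} \(z_q-\overline z_p\) with label \(-\tau_{pq}\). The labels act on \(B=\bigotimes_pT_p\), where \(T_p=\cO\) for boundary points and \(T_p=T\) for the others.

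The spaces \(X(E)/\RR_{>0}\) are the open configuration spaces \(C_k(\CC)\), \(CF^+_{k,m}(\CC)\), \(CF^+_{k,0,n}(\mathbf H)\) and \(CF^+_{k,m,n}(\mathbf H)\) of \cite{Alm}. The propagator is
\[
\frac1{2\pi}\sum_{p\neq q}d\Arg(z_q-z_p)\otimes\tau_{pq}
\qquad\text{or}\qquad
\frac1{2\pi}\sum_{p\neq q}d\Arg\Bigl(\frac{z_q-z_p}{z_q-\overline z_p}\Bigr)\otimes\tau_{pq},
\]
in the first two and the last two types respectively. Thus
\begin{equation}\label{graphs}
W(E)=\sum_\Gamma\Bigl(\int\omega_\Gamma\Bigr)\prod_{(p,q)\in\Gamma}\tau_{pq},
\end{equation}
where \(\Gamma\) runs over directed graphs on the points, without tadpoles or repeated edges, and \(\omega_\Gamma\) is the product of Kontsevich's normalized angle forms. The graphs that \cite{Alm} omits contribute nothing. Indeed, an edge leaving a boundary point has zero form, and a proper connected component made of free points can be translated horizontally without changing any angle.

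\subsection{The operations}
In types \(\lambda\) and \(\cV\) put \(\pi=\mult:B\to T\), and in types \(\cU\) and \(\cZ\) put \(\pi=\varepsilon\circ\mult:B\to\cO\). Write \(T_{out}\) for the target. Let \(\iota:\ori(\bigoplus R_p)\to\ori(\widetilde E)\) be the identity, except in type \(\cZ\), where it is the map \(o\mapsto\partial_t\wedge o\) of degree \(-1\). The operation of the system is the composite
\begin{equation}\label{operation}
\bigotimes_p\bigl(\ori(R_p)\otimes T_p\bigr)\cong\ori\Bigl(\bigoplus_p R_p\Bigr)\otimes B
\xrightarrow{\ \iota\otimes1\ }\ori(R)\otimes\ori(E)\otimes B
\xrightarrow{\ 1\otimes\pi W_E\ }\ori(R)\otimes T_{out}.
\end{equation}
Naming each operation after its type, we get maps
\begin{align*}
\lambda_k&:T[2]^{\otimes k}\to T[2],&
\cU_{k,n}&:T[2]^{\otimes k}\otimes\cO[1]^{\otimes n}\to\cO[1],\\
\cV_{k,m}&:T[2]^{\otimes k}\otimes T[1]^{\otimes m}\to T[1],&
\cZ_{k,m,n}&:T[2]^{\otimes k}\otimes T[1]^{\otimes m}\otimes\cO[1]^{\otimes n}\to\cO[1].
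\end{align*}
They are symmetric in the free inputs. The map \(\cZ\) has degree \(0\) and the others have degree \(1\). By \eqref{graphs} they are the maps of the same names in \cite[Section 3]{Alm}. Formula \eqref{operation} fixes the orientation and suspension signs, which are not written out there.

\subsection{The relations}
The output of \(\lambda\) counts as free, that of \(\cV\) as collinear, and those of \(\cU\) and \(\cZ\) as boundary. Let \(F\bullet G\) be the sum of all insertions of \(G\) into one input of \(F\) of the matching kind. Let \(\cU\{\cZ,\dots,\cZ\}_r\) be the sum of all insertions of \(r\) copies of \(\cZ\) into \(r\) distinct boundary inputs of \(\cU\). In both cases the free inputs are distributed in all ways, the collinear inputs keep their order, the boundary inputs keep their order, and all signs are Koszul signs.

\begin{proposition}\label{relations}
The operations satisfy
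\begin{gather}
\lambda\bullet\lambda=0,\qquad\cV\bullet(\lambda+\cV)=0,\qquad\cU\bullet(\lambda+\cU)=0,\label{three}\\
\cZ\bullet(\lambda+\cV+\cU)=\sum_{r\geq1}\cU\{\cZ,\dots,\cZ\}_r.\label{main}
\end{gather}
\end{proposition}
\begin{proof}
Substitute the left side of \eqref{koszul} for \(W_E\) in \eqref{operation}. The result is zero. We show that for \(E\) of the four types this gives the four relations.

\emph{The flats.} A flat \(L\) contributes only if \(X(L)\) contains a configuration \(v\). Group the points into \textbf{clusters} of equal position in \(v\). Each cluster meets \(M\) and \(N\) in intervals. In types \(\cU\) and \(\cZ\), call a cluster boundary if it lies on the real axis. Call any other cluster collinear if it meets \(M\), and free if it does not.

An order wall or an edge \(z_q-z_p\) vanishes at \(v\) exactly when \(p\) and \(q\) lie in one cluster. Heights being nonnegative, a mirror edge vanishes exactly when they lie in one boundary cluster. A height wall vanishes exactly when the points it measures lie in boundary clusters. So \(L\) is the vector space of a system whose points are the clusters, with the kinds just assigned.

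The points of a cluster \(S\) form a system \(E_S\) of their own. It has type \(\lambda\) if \(S\) is free, and type \(\cV\) if \(S\) is collinear, positions then being measured from the line. If \(S\) is a boundary cluster, it has type \(\cZ\) when \(S\) meets \(M\) and type \(\cU\) otherwise. We have \(E_S=0\) exactly when \(S\) is a single point that has kept its kind, and we then call \(S\) trivial. Restriction to the clusters identifies
\[
E/L=\Bigl\{(u_S)\in\bigoplus_SE_S\ \Bigm|\ \text{all }u_S\text{ of type }\cZ\text{ have the same height }t\Bigr\},
\]
and the walls and edges of \(E/L\) are those of the \(E_S\). The clusters of type \(\cZ\), if there are any, together give one nonzero direct summand. Every other nontrivial cluster gives a further one. By Lemma \ref{vanishing}(a), only two cases contribute:
\begin{itemize}
\item[(i)] There is one nontrivial cluster \(S\), and it is not of type \(\cZ\). Then \(E/L=E_S\), and \(L\) has the type of \(E\).
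\item[(ii)] \(E\) has type \(\cZ\), \(t=0\) on \(L\), and the nontrivial clusters are just the clusters \(S_1,\dots,S_r\) that meet \(M\). Then \(L\) has type \(\cU\).
\end{itemize}
The walls of \(L\) may order the boundary clusters only partially, but its edges keep them apart. So \(X(L)\) is a disjoint union of standard configuration sets, one for each total order of the boundary clusters compatible with the orders of \(M\) and \(N\). Split \(W(L)\) accordingly. A flat as in (i) or (ii) with such an order is the same as a summand in the relation for \(E\): the nontrivial clusters are the input sets of the inner operations, and the order says where they are inserted. The summands that would have \(L=0\) or \(L=E\) are zero.

\emph{The labels.} On \(L\), a mirror edge inside a cluster off the real axis has constant argument. All other edges of \(L\) join different clusters. So the propagator of \(L\) is the standard one for the clusters, with labels \(\sum_{p\in S,\,q\in S'}\tau_{pq}\). By the Leibniz rule, applying this sum and then multiplying within each cluster is the same as multiplying first and then applying \(\tau_{SS'}\).

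If \(S\) is a boundary cluster, each edge leaving \(S\) cancels against its mirror edge in the propagator. The product over \(S\) is then differentiated only with respect to \(V^*\). Such derivatives commute with the algebra map \(\varepsilon\), so the final \(\varepsilon\) may also be applied to that product beforehand. Hence the term of \(L\) equals the corresponding composite of operations, up to sign.

\emph{The signs.} Both expressions are built from the odd maps \(W\), the odd map \(\iota\) of type \(\cZ\), and maps of degree zero, namely products, \(\varepsilon\), and the associative identifications of orientation lines. (Measuring positions from the line is a shear, and preserves orientation.) So only the order of the odd maps matters. In types \(\lambda\), \(\cV\) and \(\cU\), both expressions apply \(W_{E_S}\) and then \(W_L\). This proves \eqref{three}.

In type \(\cZ\), case (i), the term of \(L\) applies \(\iota\), \(W_{E_S}\), \(W_L\) in that order, whereas the composite applies \(W_{E_S}\), \(\iota\), \(W_L\). These terms therefore add up to \(-\cZ\bullet(\lambda+\cV+\cU)\).

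In case (ii), write \(E_{S_j}=\RR_t\oplus Y_j\), so that \(E/L=\RR_t\oplus Y_1\oplus\dots\oplus Y_r\). For each of these systems, \(W\circ\iota\) is the degree zero map given by integration over the slice \(t=1\). The slice of \(X(E/L)\) is the product of the slices of the \(X(E_{S_j})\), and each edge depends on one factor. By Fubini's theorem, \(W_{E/L}\circ\iota\) is the tensor product of the maps \(W_{E_{S_j}}\circ\iota\). These terms therefore add up to \(+\sum_r\cU\{\cZ,\dots,\cZ\}_r\). This proves \eqref{main}.
\end{proof}

\begin{remark}
Case (ii) with \(r\geq2\) corresponds to the faces with several inner factors known from the multiplihedra \cite{MW}. It is the source of the cup product. The list of strata in \cite[Section 1.4]{Alm} displays only products of two factors, and has to be read as including these faces.
\end{remark}

\section{\bf{$NCG_\infty$ formality}}

It remains to compute the lowest operations and to read off the meaning of Proposition \ref{relations}.

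\subsection{The $L_\infty$ structure $\lambda$}
For \(k\geq3\) we have \(\lambda_k=0\) by Lemma \ref{vanishing}(b), and \(\lambda_1=0\) because its system is zero. For \(k=2\) the space of rays is a circle and \(W(E)=\tau_{12}+\tau_{21}\). So \(\lambda\) is the Schouten bracket.

An \(A_\infty\) structure on \(A\) together with an \(L_\infty\) action of \((T,[\,,\,]_S)\) by homotopy derivations is, in our notation, a family of degree one maps
\[
Q_{k,m}:S^k(T[2])\otimes A[1]^{\otimes m}\to A[1],\quad k\geq0,\ m\geq1,\qquad\text{with}\qquad Q\bullet(\lambda+Q)=0.
\]
The part \(k=0\) of this equation says that \(Q_0\) is an \(A_\infty\) structure. The rest says that \(Q_{\geq1}\) is an \(L_\infty\) map to its truncated Hochschild complex \(C^{\geq1}(A,A)\). Such a pair \((T,A)\) is called an \(NCG_\infty\) algebra in \cite{Alm}. A morphism \((A,Q)\to(A',Q')\), identical on \(T\), is a family of degree zero maps \(F_{k,m}:S^k(T[2])\otimes A[1]^{\otimes m}\to A'[1]\), \(m\geq1\), with
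\begin{equation}\label{morphism}
F\bullet(\lambda+Q)=\sum_{r\geq1}Q'(\underbrace{F,\dots,F}_r),
\end{equation}
where the inputs from \(T[2]\) are again distributed in all ways. It is a quasi-isomorphism if \(F_{0,1}\) is one.

\subsection{The actions $\cV$ and $br\circ\cU$}
In a system of type \(\cV\) or \(\cU\) without free points all edges are real, so the propagator is zero. Then \(W(E)=0\) unless there are exactly two points, in which case \(X(E)\) is a single ray. Thus \(\cV_0\) is the suspended wedge product of \(T\), and \(\cU_0\) is the suspended product \(\mu\) of \(\cO\). By \eqref{three}, \(\cV\) is an action on \((T,\wedge)\), and \(\cU_{\geq1}\) is an \(L_\infty\) map to the Hochschild complex of \(\cO\).

Put \(D=C(\cO,\cO)[1]\), a space of multilinear operations on \(\cO[1]\). The brace \(x\{y_1,\dots,y_r\}\) is the sum of all insertions of \(y_1,\dots,y_r\), in this order, into distinct inputs of \(x\). For \(x\in D\), let \(br(x)\) be the family of operations on \(D\) given by
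\begin{equation}\label{br}
br(x)(y)=x\{y\}-(-1)^{|x||y|}y\{x\},\qquad br(x)(y_1,\dots,y_r)=x\{y_1,\dots,y_r\}\quad(r\geq2).
\end{equation}
The map \(br\) preserves Gerstenhaber brackets; the appendix recalls why. Regard \(\cU\) as a family of maps \(S^k(T[2])\to D\), so that its relation reads \(\cU\bullet\lambda+\frac12[\cU,\cU]=0\). Applying \(br\) shows that \(Q'=br\circ\cU\) satisfies \(Q'\bullet(\lambda+Q')=0\). Its part \(k=0\) is \(br(\mu)=d_H+\cup\). So \(br\circ\cU\) is an action on \((C(\cO,\cO),d_H+\cup)\).

\begin{remark}
As a check, join one free point to three collinear points in type \(\cV\). The three angles admit a solution exactly when they increase in \((-\pi,0)\) or decrease in \((0,\pi)\). Each region fills \(1/48\) of the torus. They have the same sign, because conjugation reverses the orientation and all three angles. Lemma \ref{average} thus gives, up to the choice of orientation, the weight \(1/24\) found for \(\cV_{1,3}\) in \cite{Alm}.
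\end{remark}

\subsection{The map $\cZ$}
Collect the boundary inputs to get maps
\[
Z_{k,m}=\sum_{n\geq0}\cZ_{k,m,n}:S^k(T[2])\otimes T[1]^{\otimes m}\to D.
\]
Since \(Z\) has degree zero, \eqref{br} gives
\[
\sum_{r\geq1}(br\circ\cU)(\underbrace{Z,\dots,Z}_r)=\sum_{r\geq1}\cU\{\cZ,\dots,\cZ\}_r-\cZ\bullet\cU .
\]
By \eqref{main} the right side is \(\cZ\bullet(\lambda+\cV)\). This is the morphism equation \eqref{morphism}.

To compute \(Z_{0,1}\), label the collinear point \(0\) and place it at \(i\). As \(x\) runs through \(\RR\), the angle \(\Arg\frac{x-i}{x+i}\) increases from \(0\) to \(2\pi\). The angles of the boundary points \(x_1<\dots<x_n\) therefore fill a simplex of normalized volume \(1/n!\). No other edges contribute, so the slice integral is \(\frac1{n!}\tau_{01}\cdots\tau_{0n}\). Followed by \(\varepsilon\circ\mult\), this is the \(n\)th component of the HKR map. Hence \(Z_{0,1}\) is a quasi-isomorphism, and we have proved the following.

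\begin{theorem}[Main Theorem of \cite{Alm}]
Let \(V\) be a graded vector space of finite dimension in each degree. Then \(\cV\) and \(br\circ\cU\) are \(L_\infty\) actions of \((T_{poly},[\,,\,]_S)\) by homotopy derivations, and the explicit maps \(Z_{k,m}\), \(k\geq0\), \(m\geq1\), form a quasi-isomorphism
\[
Z:(T_{poly},\wedge,\cV)\longrightarrow(C(\cO,\cO),d_H+\cup,br\circ\cU)
\]
of \(A_\infty\) algebras with such actions.
\end{theorem}

The same integral computes \(\cU_{1,n}\), so the proof includes Kontsevich's theorem that \(\cU\) is an \(L_\infty\) quasi-isomorphism.

\appendix
\section{\bf{The map $br$}}

Sorting insertions by the operation in which they land gives the brace identity \cite{GV}, with Koszul signs:
\[
x\{x_1,\dots,x_p\}\{y_1,\dots,y_r\}=\sum\pm\,x\{y_1,\dots,x_1\{y_i,\dots\},\dots,x_p\{y_j,\dots\},\dots,y_r\}.
\]
Consider \(\prod_{r\geq0}\mathrm{Map}(D^{\otimes r},D)\) with its Gerstenhaber bracket, the commutator of \(\bullet\). Let \(\beta_x\) have the component \(x\{\dots\}\) in every arity \(r\geq0\). Let \(\rho_x\) have the component \(x\) in arity zero, the component \(y\mapsto(-1)^{|x||y|}y\{x\}\) in arity one, and no others. Then \(br(x)=\beta_x-\rho_x\).

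The case \(p=1\) of the brace identity says that \(\beta_x\bullet\beta_{x'}=\beta_{x\{x'\}}\). The case \(r=1\) says that \([\beta_x,\rho_{x'}]=0\). The case \(p=r=1\), antisymmetrized, gives \([\rho_x,\rho_{x'}]=-\rho_{[x,x']}\) in arity one, and in arity zero this equation is the definition of \([x,x']\). Hence
\[
[br(x),br(x')]=\beta_{[x,x']}-\rho_{[x,x']}=br([x,x']).
\]

\end{document}
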